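\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NON}{\N_0^n}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\kxn}{\kk[x_1,\ldots,x_n]}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\vb}[1]{\boldsymbol{#1}}
\newcommand{\mono}[1]{\vb{x}^{#1}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title{A Short Proof of the Structured Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noga Alon's \emph{Combinatorial Nullstellensatz} (1999) deduces from the
presence of a suitable monomial that a polynomial has a nonzero on a grid.
Uwe Schauz (2008) weakened the condition on the other monomials, and
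Bogdan Nica (2023) weakened it in a different way for \emph{structured grids}.
Erhard Aichinger, John R.\ Schmitt and Henry Zhan (2025) found a theorem
containing both results, and proved it using Gr\"obner bases and an analysis
of multivariate division.

We prove their theorem in a few lines by computing one weighted sum of the
values of the polynomial. The only prerequisite is the invertibility of
Vandermonde matrices. We also give short proofs of their extensions to
multiple zeros, to multisets and to punctured grids.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
Throughout, $\kk$ is a field, $n \in \N$, and $\ul{n} := \{1,\ldots,n\}$.
A \emph{grid} is a product $S = \bigtimes_{i=1}^n S_i$ of finite subsets
of $\kk$. For $\gamma \in \NON$, we put
$\mono{\gamma} := x_1^{\gamma_1} \cdots x_n^{\gamma_n}$ and
$|\gamma| := \gamma_1 + \cdots + \gamma_n$. The letter $f$ always stands for
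a polynomial
\[
  f = \sum_{\gamma \in \NON} c_\gamma \mono{\gamma} \in \kxn,
\]
and $\Supp(f) := \{\gamma \mid c_\gamma \neq 0\}$. We use the conventions
$\deg(0) = -\infty$ and $0^0 = 1$. All results in this note descend from
the following theorem.

\begin{thm}[Alon's Combinatorial Nullstellensatz
  {\cite[Theorem~1.2]{Al}}] \label{thm:alon}
Suppose that $S = \bigtimes_{i=1}^n S_i$ is a grid and that
$\alpha \in \Supp(f)$ satisfies $\alpha_i < |S_i|$ for all $i \in \ul{n}$. If
\begin{equation} \label{eq:alon}
  |\alpha| = \deg(f),
\end{equation}
then $f$ has a nonzero in $S$.
\end{thm}

Tao and Vu \cite[Exercise~9.1.4]{TV} and Laso\'n \cite[Theorem~2]{La}
observed that, in place of~\eqref{eq:alon}, it suffices that every
$\gamma \in \Supp(f) \setminus \{\alpha\}$ has a coordinate with
$\gamma_i < \alpha_i$. By a theorem of Schauz \cite[Theorem~3.2(ii)]{Sc},
a coordinate with $\gamma_i \neq \alpha_i$ and $\gamma_i < |S_i|$ is
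already enough.

Nica \cite{Ni} weakens~\eqref{eq:alon} by assuming more about the grid.
For $\lambda \in \N_0$, a monic polynomial $g \in \kk[x]$ of degree $d$ is
\emph{$\lambda$-lacunary} if
\[
  \deg(x^d - g) < d - \lambda,
\]
and a finite set $A \subseteq \kk$ is \emph{$\lambda$-null} if
$\prod_{s \in A} (x-s)$ has this property. When all $S_i$ are
$\lambda$-null, \cite[Theorem~3.1]{Ni} replaces~\eqref{eq:alon} by
$|\alpha| \ge \deg(f) - \lambda$.

Aichinger, Schmitt and Zhan \cite{ASZ} unite the theorems of Schauz and Nica
in their main result, which is Theorem~\ref{thm:main} below. They also extend
it to the multiple zeros and punctured grids of Ball and Serra \cite{BS}, and
to the multisets of K\'os and R\'onyai \cite{KR}. Their proof of the main
result, the only one that we know of, starts from Alon's description of the
vanishing ideal of a grid and uses Buchberger's first criterion to obtain a
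Gr\"obner basis. Its core is a theorem showing that certain \emph{stable}
monomials survive each step of multivariate division
\cite[Theorem~4.4]{ASZ}. (All references to \cite{ASZ} are to the arXiv
version.)

The purpose of this note is to replace that argument with a direct
computation, which uses no ideals, monomial orderings, division algorithm
or induction.

\section{Results} \label{sec:results}
The four theorems in this section are due to Aichinger, Schmitt and Zhan;
our contribution lies in the proofs. We fix
$\lambda_1, \ldots, \lambda_n \in \N_0$ and write $[a,b]$ for the possibly
empty set $\{k \in \N_0 \mid a \le k \le b\}$.

\begin{thm}[Structured Nullstellensatz {\cite[Theorem~2.1]{ASZ}}]
\label{thm:main}
Suppose that $S = \bigtimes_{i=1}^n S_i$ is a grid in which each $S_i$ is
$\lambda_i$-null, and that $\alpha \in \Supp(f)$ satisfies
$\alpha_i < |S_i|$ for all $i \in \ul{n}$. If every
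$\gamma \in \Supp(f) \setminus \{\alpha\}$ has a coordinate with
\begin{equation} \label{eq:cond}
  \gamma_i \in [0, \alpha_i - 1] \cup [\alpha_i + 1, |S_i| - 1]
               \cup [|S_i|, \alpha_i + \lambda_i],
\end{equation}
then $f$ has a nonzero in $S$.
\end{thm}

The complete proof consists of Lemma~\ref{lem:weights} and the first
paragraph of Section~\ref{sec:main}. Sections~\ref{sec:mult}--\ref{sec:punct}
are needed only for the following three extensions.

A point $\vb{s} \in \kk^n$ is a \emph{$t$-fold zero} of $f$ if every monomial
of $f(\vb{s} + \vb{x})$ has total degree at least $t$.

\begin{thm}[Version with multiplicities {\cite[Theorem~2.2]{ASZ}}]
\label{thm:mult}
Suppose that $S = \bigtimes_{i=1}^n S_i$ is a grid in which each $S_i$ is
$\lambda_i$-null. Let $t \in \N$, let
$B := \{\beta \in \NON \mid |\beta| = t\}$, and let $\alpha \in \Supp(f)$
have the following properties.
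\begin{enumerate}
\item \label{it:m1} For every $\beta \in B$, there is $j \in \ul{n}$ with
  $\alpha_j < \beta_j |S_j|$.
\item \label{it:m2} Every $\gamma \in \Supp(f) \setminus \{\alpha\}$ has a
  coordinate $\gamma_i \neq \alpha_i$ such that
  \begin{enumerate}
  \item $\gamma_i \le \alpha_i + \lambda_i$, or
  \item for every $\beta \in B$ with $\beta_i > 0$, there is $j \in \ul{n}$
    with $\gamma_j < \beta_j |S_j|$.
  \end{enumerate}
\end{enumerate}
Then some point of $S$ is not a $t$-fold zero of $f$.
\end{thm}

A \emph{multiset} is a map $S_i : U_i \to \N_0$ on a finite set
$U_i \subseteq \kk$. Its size is $\|S_i\| := \sum_{u \in U_i} S_i(u)$, and it
is \emph{$\lambda$-null} if $\prod_{u \in U_i} (x-u)^{S_i(u)}$ is
$\lambda$-lacunary.

\begin{thm}[Version for multisets {\cite[Theorem~7.2]{ASZ}}]
\label{thm:multiset}
For $i \in \ul{n}$, let $S_i : U_i \to \N_0$ be a $\lambda_i$-null multiset.
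Suppose that $f$ and $\alpha$ satisfy the assumptions of
Theorem~\ref{thm:main} with $\|S_i\|$ in place of $|S_i|$. Then for some
$\vb{u} \in \bigtimes_{i=1}^n U_i$, the polynomial $f(\vb{u} + \vb{x})$
contains a monomial $\mono{\beta}$ with $\beta_i < S_i(u_i)$ for all
$i \in \ul{n}$.
\end{thm}

\begin{thm}[Version for punctured grids {\cite[Theorem~2.4]{ASZ}}]
\label{thm:punct}
For $i \in \ul{n}$, let $Y_i \subseteq X_i$ be $\lambda_i$-null subsets of
$\kk$, and put $Z_i := X_i \setminus Y_i$. Let
$X := \bigtimes_{i=1}^n X_i$ and $Y := \bigtimes_{i=1}^n Y_i$. Suppose that
$\alpha \in \Supp(f)$ satisfies $\alpha_i < |X_i|$ for all $i$ and
$\alpha_j < |Z_j|$ for some $j$. Suppose also that for every
$\gamma \in \Supp(f) \setminus \{\alpha\}$, one of the following holds for
some $i \in \ul{n}$:
\begin{enumerate}
\item \label{it:p1} $\gamma_i \neq \alpha_i$ and
  $\gamma_i \le \alpha_i + \lambda_i$;
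\item \label{it:p2} $\alpha_i < \gamma_i < |X_i|$ and $Z_i = \varnothing$;
\item \label{it:p3} $\alpha_i < \gamma_i < |X_i|$, and $\gamma_j < |Z_j|$
  for some $j \in \ul{n}$.
\end{enumerate}
Then $f$ has a nonzero in $X \setminus Y$.
\end{thm}

In \cite{ASZ}, the last assumption is stated for all $\gamma \in \Supp(f)$.
The exception $\gamma = \alpha$ is evidently intended, since $\alpha$
satisfies none of the three alternatives. We do not treat the counting result
\cite[Theorem~2.6]{ASZ}, which does not involve structured grids.

We now describe the method and its sources. We look for weights on $S$ such
that the weighted sum of the values of $f$ equals $c_\alpha$. This is a
well-known route to Theorem~\ref{thm:alon}, taken in \cite{TV,Sc,Ko,La,KP}.
An account based on Vandermonde matrices is given in
\cite[Appendix~A]{Ro}. Our weights are those of Schauz's coefficient formula
\cite{Sc}, and by their definition they dispose of the first two intervals
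in~\eqref{eq:cond}. The observation added here is that the same weights
dispose of the third interval, and that one subtraction shows this. The
subtraction is the reduction step familiar from \cite{Al}.

The closest precedent is Nica's Complete Coefficient Theorem
\cite[Theorem~6.2]{Ni}. Its proof contains the case $a = |A| - 1$ of
Lemma~\ref{lem:weights}, derived from Sylvester's identity and the relations
between elementary and complete symmetric polynomials. Nica reaches smaller
exponents by multiplying $f$ with a monomial, which in general does not cover
the whole second interval in~\eqref{eq:cond}.

\section{Weights on structured sets} \label{sec:weights}

\begin{lem} \label{lem:weights}
Let $A$ be a $\lambda$-null subset of $\kk$ with $d$ elements, and let
$a \in [0, d-1]$. Then there is $w : A \to \kk$ whose \emph{moments}
$m(k) := \sum_{s \in A} w(s) s^k$ satisfy $m(a) = 1$ and
\[
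  m(k) = 0 \quad \text{for all } k \in [0, a-1] \cup [a+1, d-1]
  \cup [d, a + \lambda].
\]
\end{lem}

\begin{proof}
The requirements on $m(0), \ldots, m(d-1)$ form a linear system for $w$ with
an invertible Vandermonde matrix. Let $w$ be its solution. Now let
$k \in [d, a+\lambda]$ and $g := \prod_{s \in A} (x-s)$. On $A$, the power
$x^k$ takes the same values as $x^{k-d}(x^d - g)$, a polynomial of degree less
than $k - \lambda \le a$. Hence $m(k)$ is a linear combination of
$m(0), \ldots, m(a-1)$, and these are all $0$.
\end{proof}

\section{The Nullstellensatz for structured grids} \label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i \in \ul{n}$, Lemma~\ref{lem:weights} with $A = S_i$ and
$a = \alpha_i$ gives weights $w_i$ with moments $m_i$. Expanding $f$, we get
\begin{equation} \label{eq:formula}
  \sum_{\vb{s} \in S} w_1(s_1) \cdots w_n(s_n) \, f(\vb{s})
  = \sum_{\gamma \in \Supp(f)} c_\gamma \, m_1(\gamma_1) \cdots m_n(\gamma_n)
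  = c_\alpha,
\end{equation}
because by~\eqref{eq:cond}, every summand with $\gamma \neq \alpha$ has a
factor $m_i(\gamma_i) = 0$. Since $c_\alpha \neq 0$, some $f(\vb{s})$ is
nonzero.
\end{proof}

As an illustration, take the example from \cite[Section~2]{ASZ}, where
$S_1 = S_2$ is the set of complex fifth roots of unity,
$\lambda_1 = \lambda_2 = 4$ and $\alpha = (2,3)$. Here
$w_i(s) = s^{-\alpha_i}/5$, and $m_i(k) = 0$ unless
$k \equiv \alpha_i \pmod 5$. Thus~\eqref{eq:formula} also admits monomials,
such as $x_1^8 x_2^8$, that~\eqref{eq:cond} excludes.

\section{The Nullstellensatz with multiplicities} \label{sec:mult}
For the extensions, we need two facts on polynomials in one variable. The
first is the univariate case of \cite[Lemma~3.2]{ASZ}.

\begin{lem} \label{lem:product}
Let $g, h \in \kk[x]$ be monic, and let $g$ be $\lambda$-lacunary. Then $gh$
is $\lambda$-lacunary if and only if $h$ is.
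\end{lem}

\begin{proof}
A monic polynomial $p$ is $\lambda$-lacunary if and only if its reversal
$p^* := x^{\deg(p)} p(1/x)$ is congruent to $1$ modulo $x^{\lambda+1}$.
Now $(gh)^* = g^* h^* \equiv h^* \pmod{x^{\lambda+1}}$.
\end{proof}

The second repeats the subtraction from Lemma~\ref{lem:weights}. We write
$h \bmod g$ for the remainder of $h$ on division by $g$.

\begin{lem} \label{lem:rem}
Let $g \in \kk[x]$ be monic and $\lambda$-lacunary of degree $d$, and let
$a, k \in \N_0$ be distinct. If $k < d$ or $k \le a + \lambda$, then
$x^k \bmod g$ does not contain $x^a$.
\end{lem}

\begin{proof}
If $k < d$, the remainder is $x^k$. Otherwise, it is also the remainder of
$x^{k-d}(x^d - g)$, and so its degree is less than $k - \lambda \le a$.
\end{proof}

We now expand $f$ in powers of the polynomials that define the grid. The last
paragraph of the proof is a direct argument for the part of
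\cite[Theorem~3.1]{BS} that we need.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $d_i := |S_i|$ and $g_i := \prod_{s \in S_i} (x_i - s)$.
Assumption~\eqref{it:m1} with $\beta_i = t$ shows that $d_i > 0$. Put
$q(\gamma) := \sum_{j=1}^n \lfloor \gamma_j / d_j \rfloor$. If
$q(\gamma) \ge t$ and $\gamma_i \ge d_i$, then by lowering entries of
$(\lfloor \gamma_j / d_j \rfloor)_{j \in \ul{n}}$, we find $\beta \in B$ with
$\beta_i > 0$ and $\beta_j d_j \le \gamma_j$ for all $j$. Therefore
\eqref{it:m1} gives $q(\alpha) < t$, and by~\eqref{it:m2}, every
$\gamma \in \Supp(f)$ with $q(\gamma) \ge t$ has a coordinate with
\begin{equation} \label{eq:good}
  \gamma_i \neq \alpha_i \quad \text{and} \quad
  (\gamma_i < d_i \ \text{ or } \ \gamma_i \le \alpha_i + \lambda_i).
\end{equation}

For $k, b \in \N_0$, let
\[
  p_{i,k,b} := (x_i^k \bmod g_i^{b+1}) - (x_i^k \bmod g_i^{b}).
\]
This is $g_i^b$ times a polynomial in $x_i$ of degree less than $d_i$, and it
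is $0$ when $b d_i > k$. Since $x_i^k \bmod 1 = 0$, the sum
$\sum_{b \ge 0} p_{i,k,b}$ telescopes to $x_i^k$. Hence
\begin{equation} \label{eq:expand}
  f = \sum_{\beta \in \NON} \, \sum_{\gamma \in \Supp(f)}
        c_\gamma \prod_{i=1}^n p_{i,\gamma_i,\beta_i}
    = \sum_{\beta \in \NON} r_\beta \, g_1^{\beta_1} \cdots g_n^{\beta_n},
\end{equation}
where $r_\beta$ is the inner sum divided by
$g_1^{\beta_1} \cdots g_n^{\beta_n}$, so that $\deg_{x_i}(r_\beta) < d_i$ for
all~$i$. Consider a nonzero product $\prod_i p_{i,\gamma_i,\beta_i}$
in~\eqref{eq:expand} with $|\beta| \ge t$. Then
$q(\gamma) \ge |\beta| \ge t$, so~\eqref{eq:good} holds for some $i$. The
powers of $g_i$ are $\lambda_i$-lacunary by Lemma~\ref{lem:product}. By
Lemma~\ref{lem:rem}, no remainder $x_i^{\gamma_i} \bmod g_i^b$ with $b \ge 1$
contains $x_i^{\alpha_i}$, and thus neither does $p_{i,\gamma_i,\beta_i}$. So
the product does not contain $\mono{\alpha}$. As $f$ does contain
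$\mono{\alpha}$, we have $r_\beta \neq 0$ for some $\beta$ with $|\beta| < t$.

Choose such a $\beta$ with $|\beta|$ minimal. Theorem~\ref{thm:main}, applied
to $r_\beta$ and any of its monomials, gives $\vb{s} \in S$ with
$r_\beta(\vb{s}) \neq 0$. After substituting $\vb{s} + \vb{x}$ for $\vb{x}$ in
the last sum of~\eqref{eq:expand}, the summand with index $\delta$ is divisible
by $\mono{\delta}$. By minimality, only $\delta = \beta$ contributes to the
coefficient of $\mono{\beta}$ in $f(\vb{s} + \vb{x})$. This coefficient is
therefore $r_\beta(\vb{s}) \prod_{i=1}^n g_i'(s_i)^{\beta_i}$, which is nonzero
because each $g_i$ has simple roots. Since $|\beta| < t$, the point $\vb{s}$
is not a $t$-fold zero of $f$.
\end{proof}

\section{The Nullstellensatz for multisets} \label{sec:multisets}
Here Taylor coefficients take the place of the values in~\eqref{eq:formula}.
For $\alpha_i = \|S_i\| - 1$, the linear form $L$ below is the divided
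difference used by K\'os and R\'onyai \cite{KR}.

\begin{proof}[Proof of Theorem~\ref{thm:multiset}]
Let $g_i := \prod_{u \in U_i} (x-u)^{S_i(u)}$. For $h \in \kk[x]$, let
$L_i(h)$ be the coefficient of $x^{\alpha_i}$ in $h \bmod g_i$, and let
$T_{u,b}(h)$ be the coefficient of $x^b$ in $h(u+x)$. If $T_{u,b}(h) = 0$ for
all $u \in U_i$ and $b < S_i(u)$, then $g_i$ divides $h$, and so $L_i(h) = 0$.
Hence $L_i$ is a linear combination of these finitely many forms $T_{u,b}$.

Define a linear form on $\kxn$ by
$L(\mono{\gamma}) := \prod_{i=1}^n L_i(x^{\gamma_i})$. Multiplying out, we see
that $L(f)$ is a linear combination of the coefficients of $\mono{\beta}$ in
$f(\vb{u} + \vb{x})$, where $u_i \in U_i$ and $\beta_i < S_i(u_i)$ for all
$i$. On the other hand, $L(\mono{\alpha}) = 1$, and Lemma~\ref{lem:rem} gives
$L(\mono{\gamma}) = 0$ for all other $\gamma \in \Supp(f)$. Thus
$L(f) = c_\alpha \neq 0$, and one of these coefficients is nonzero.
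\end{proof}

\section{The Nullstellensatz for punctured grids} \label{sec:punct}
We correct the weights in~\eqref{eq:formula} so that they vanish on $Y$. The
correction follows the pattern of the Boolean sums known from interpolation
theory \cite{Go}.

\begin{proof}[Proof of Theorem~\ref{thm:punct}]
By Lemma~\ref{lem:product}, each $Z_i$ is $\lambda_i$-null. Let $w_i$ and $v_i$
be the weights that Lemma~\ref{lem:weights} provides for $a = \alpha_i$ on
$X_i$ and on $Z_i$, respectively; if $\alpha_i \ge |Z_i|$, take $v_i := 0$
instead. We extend $v_i$ by $0$ to $X_i$, and we denote the moments of $w_i$
and $v_i$ by $m_i$ and $\mu_i$. Then
\begin{equation} \label{eq:agree}
  m_i(k) = \mu_i(k) \quad \text{for all } k < |Z_i|.
\end{equation}
The function
\[
  W(\vb{s}) := \prod_{i=1}^n w_i(s_i)
             - \prod_{i=1}^n \bigl(w_i(s_i) - v_i(s_i)\bigr)
\]
on $X$ vanishes on $Y$, and therefore
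\[
  \sum_{\vb{s} \in X \setminus Y} W(\vb{s}) f(\vb{s})
  = \sum_{\gamma \in \Supp(f)} c_\gamma \Bigl( \prod_{i=1}^n m_i(\gamma_i)
    - \prod_{i=1}^n \bigl(m_i(\gamma_i) - \mu_i(\gamma_i)\bigr) \Bigr).
\]
For $\gamma = \alpha$, the first product is $1$, and the second is $0$
by~\eqref{eq:agree}. For $\gamma \neq \alpha$, both products are $0$. Indeed,
in Cases~\eqref{it:p1} and~\eqref{it:p2} we have
$m_i(\gamma_i) = \mu_i(\gamma_i) = 0$, and in Case~\eqref{it:p3} we have
$m_i(\gamma_i) = 0$ and $m_j(\gamma_j) = \mu_j(\gamma_j)$. So the sum equals
$c_\alpha \neq 0$, and $f$ has a nonzero in $X \setminus Y$.
\end{proof}

\end{document}
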